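\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{thmC}{THEOREM C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\SSS}{{\sf S}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\nor}{\unlhd}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\oh#1#2{{\bf O}_{#1}(#2)}

\begin{document}

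\title{Principal Blocks, Class Sums and Sylow Centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyons, Mart\'inez, Navarro and Tiep proved that if a character in the principal block of an almost simple group is irreducible on the socle, then its restriction to every intermediate subgroup lies in the principal block. We give a simpler proof. The block theory becomes one calculation with class sums. The theorems of Glauberman and of Gross on automorphisms that centralize a Sylow subgroup are replaced by a short argument from the standard description of the automorphisms of the simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, and write $B_0(G)$ for the principal $p$-block of a finite group $G$. Restriction to a normal subgroup takes the characters of $B_0(G)$ into the principal block. For other subgroups this can fail, even when the restriction is irreducible. R. Lyons, J. M. Mart\'inez, G. Navarro and P. H. Tiep showed that it does not fail in a case that is needed in reductions to simple groups.

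\begin{thmA}[{\cite[Theorem A]{LMNT}}]
Suppose that $G$ is almost simple with socle $S$, and that $\chi\in\Irr(B_0(G))$ restricts irreducibly to $S$. Then $\chi_H\in\Irr(B_0(H))$ whenever $S\le H\le G$.
\end{thmA}

They applied this theorem to detect normal $p$-complements from the degrees and fields of values in $B_0(G)$, a project completed for odd primes by Ruhstorfer and Schaeffer Fry \cite{RS}.

The proof in \cite{LMNT}, the only one that we know of, has a group-theoretical half and a block-theoretical half. The purpose of this note is to simplify both. The first half is the following statement, in which $p$ need not divide $|S|$.

\begin{thmB}
If $S$ is a finite nonabelian simple group and $Q\in\Syl_p(S)$, then $\cent{\Aut(S)}Q$ has a normal $p$-complement.
\end{thmB}

An equivalent form of this is Theorem B of \cite{LMNT}, where it is deduced from two deep results. For $p=2$, it comes from a theorem of Glauberman \cite{Gl}, which rests on his $Z^*$-theorem. For odd $p$, it comes from a theorem of Glauberman, Guralnick, Lynd and Navarro \cite{GGLN}, whose two proofs rest on the $Z_p^*$-theorem and on Gross's analysis of the simple groups \cite{Gr}, respectively. We use none of these results. They describe the $p$-elements of $\cent{\Aut(S)}Q$, and this is more than we need. The main point is to know that $\cent{\Aut(S)}Q$ centralizes the $p$-part of the group of outer diagonal automorphisms. That group is isomorphic to the center of a perfect central extension of $S$, and on this center the assertion follows at once by transfer. No Sylow subgroup has to be computed, and only $S=\POm_8^+(q)$ with $p=3$ asks for a separate argument.

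We do use the classification of finite simple groups, through the structure of $\Aut(S)$. We use it for all primes, whereas \cite{LMNT} avoids it for $p=2$.

The second half is proved in \cite{LMNT} by a double induction, with a lemma on defect classes and a result from the Alperin--Dade theory. We obtain it directly from a congruence. Here $x^N$ is the set of $N$-conjugates of $x$, and $^*$ is reduction modulo a fixed maximal ideal containing $p$ in the ring of algebraic integers.

\begin{thmC}
Let $N\nor G$ and $Q\in\Syl_p(N)$, and suppose that $\cent GQ$ has a normal $p$-complement. If $\chi\in\Irr(B_0(G))$ restricts irreducibly to $N$, then $|x^N|\chi(x)/\chi(1)$ is an algebraic integer and
$$\left(\frac{|x^N|\chi(x)}{\chi(1)}\right)^*=|x^N|^*$$
for every $x\in G$. In particular, $\chi_H\in\Irr(B_0(H))$ whenever $N\le H\le G$.
\end{thmC}

The last assertion is equivalent to Theorem C of \cite{LMNT}, and the division of the problem into Theorems B and C is taken from that paper. The idea of studying blocks through the centralizer of $N$ in the group algebra of $G$, graded by $G/N$, is due to Dade \cite{D}. Central characters on sums of $N$-conjugates, and on their powers, are used by Murai \cite{M} and by Koshitani and Sp\"ath \cite{KS}. Lemmas \ref{series}, \ref{transfer} and \ref{diag} below are standard facts, and we include their short proofs.

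\section{Proof of Theorem C}

Let $k$ be the field of characteristic $p$ in which $^*$ takes its values. We need two basic facts on blocks (see Chapter 3 and Theorem 9.2 of \cite{N}). A character $\chi\in\Irr(G)$ lies in $B_0(G)$ if and only if $(|x^G|\chi(x)/\chi(1))^*=|x^G|^*$ for all $x\in G$. If it does, and $N\nor G$, then the irreducible constituents of $\chi_N$ lie in $B_0(N)$.

\begin{proof}[Proof of Theorem C]
Let $A$ be the centralizer of $N$ in the group ring $\ZZ G$. If $\hat x$ denotes the sum of the elements of $x^N$, then the distinct $\hat x$, for $x\in G$, form a $\ZZ$-basis of $A$. By Schur's lemma, a representation affording $\chi$ sends $A$ to scalars, and these are algebraic integers because $A$ has finite rank. Taking traces, and doing the same for the trivial character, we obtain two ring homomorphisms $\omega,\eps\colon A\to k$ with
$$\omega(\hat x)=\left(\frac{|x^N|\chi(x)}{\chi(1)}\right)^*,\qquad \eps(\hat x)=|x^N|^*.$$
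If $N\le H\le G$, then $\zent{\ZZ H}\subseteq A$, and $\chi_H$ lies in $B_0(H)$ if and only if $\omega$ and $\eps$ agree on $\zent{\ZZ H}$. So they agree on $\zent{\ZZ G}$ and on $\zent{\ZZ N}$, and we have to show that $\omega=\eps$.

Notice that $x^N\subseteq xN$. Hence, if $x_1\cdots x_r\in N$, then $\hat x_1\cdots\hat x_r$ lies in $A\cap\ZZ N=\zent{\ZZ N}$, and therefore
\begin{equation}\label{prod}
\omega(\hat x_1)\cdots\omega(\hat x_r)=\eps(\hat x_1)\cdots\eps(\hat x_r).
\end{equation}
Taking $r=|G|$ and all $x_i=x$, we see that $\omega(\hat x)=0=\eps(\hat x)$ if $p$ divides $|x^N|$. Every other $x$ is $N$-conjugate to an element of $C=\cent GQ$. For $x\in C$ we have $\eps(\hat x)\ne0$, and we set $\lambda(x)=\omega(\hat x)/\eps(\hat x)$. By \eqref{prod},
$$\lambda(x)\lambda(y)\lambda((xy)^{-1})=1=\lambda(xy)\lambda((xy)^{-1})$$
for $x,y\in C$. Thus $\lambda\colon C\to k^\times$ is a homomorphism, and it remains to prove that it is trivial.

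Let $K$ be the normal $p$-complement of $C$, and let $Q\le P\in\Syl_p(G)$. Then $P$ normalizes $Q=P\cap N$, and hence $C$ and $K$. By coprime action,
$$K=[K,P]\,\cent KP.$$
Since $\omega(\hat x)$ and $\eps(\hat x)$ depend only on the $G$-class of $x$, the map $\lambda$ is $P$-invariant, and so it is trivial on $[K,P]$. If $x\in\cent KP$, then $n=|x^G|/|x^N|$ is prime to $p$, and the class sum of $x^G$ is a sum of $n$ conjugates of $\hat x$. As $\omega$ and $\eps$ agree on this class sum, $n\omega(\hat x)=n\eps(\hat x)$, that is, $\lambda(x)=1$. Hence $\lambda$ factors through the $p$-group $C/K$. Since $k^\times$ has no element of order $p$, it follows that $\lambda$ is trivial.
\end{proof}

\section{Proofs of Theorems A and B}

We begin with two elementary lemmas.

\begin{lem}\label{series}
Let $1=X_0\le X_1\le\dots\le X_n=X$ be normal subgroups of a finite group $X$. If each $X_i/X_{i-1}$ is a $p'$-group or is centralized by $X$, then $X$ has a normal $p$-complement.
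\end{lem}

\begin{proof}
By induction on $n$, the group $X/X_1$ has a normal $p$-complement $K/X_1$. The Sylow $p$-subgroups of $K$ lie in $X_1$, so they are central in $K$. By Burnside's theorem, $K$ has a normal $p$-complement, and this is also one for $X$.
\end{proof}

\begin{lem}\label{transfer}
Let $L$ be a finite perfect group. If $\sigma\in\Aut(L)$ centralizes a Sylow $p$-subgroup $R/\zent L$ of $L/\zent L$, then $\sigma$ centralizes $\oh p{\zent L}$.
\end{lem}

\begin{proof}
The transfer $L\to R/R'$ is trivial because $L$ is perfect, and it sends $z\in\zent L$ to $z^{|L:R|}R'$. Since $|L:R|$ is prime to $p$, we get $\oh p{\zent L}\le R'$. Now $\sigma$ multiplies each element of $R$ by a central element, so it fixes every commutator of $R$.
\end{proof}

Next we state what we use about a nonabelian simple group $S$, which we identify with its group of inner automorphisms. (See Section 2.5 of \cite{GLS}, in particular Theorems 2.5.1 and 2.5.12, and Section 24 of \cite{MT}.) If $S$ is alternating, sporadic or the Tits group, then $|\Out(S)|\le4$. So if $\Out(S)$ is not abelian, the classification gives $S=L/\zent L$, where $L=\GC^F$ is perfect, $\GC$ is a simple simply connected algebraic group, and $F$ is a Steinberg endomorphism. In this case the following hold.
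\begin{enumerate}[\upshape(i)]
\item The center $\ZC$ of $\GC$ is cyclic or a Klein four group, and $\zent L=\ZC^F$.
\item $\Aut(S)=I\rtimes E$, where $I=(\GC/\ZC)^F$ is the group of inner-diagonal automorphisms and $E$ is generated by the field and graph automorphisms. The elements of $E$ are induced by bijective endomorphisms of $\GC$ that commute with $F$. In particular, $\Aut(S)$ acts on $L$.
\item $E$ is abelian unless $S=\POm_8^+(q)$. For that group, $E=\Phi\times\SSS_3$, where $\Phi$ is the cyclic group of field automorphisms and $\SSS_3$ permutes the three end nodes of the Dynkin diagram.
\end{enumerate}

\begin{lem}\label{diag}
In this notation, there is an $\Aut(S)$-equivariant isomorphism $I/S\cong\zent L$.
\end{lem}

\begin{proof}
By the Lang--Steinberg theorem, $g\ZC\mapsto g^{-1}F(g)[\ZC,F]$ induces an isomorphism $I/S\to\ZC/[\ZC,F]$, which commutes with $E$. Hence $I$ acts trivially on both $I/S$ and $\zent L$, and it suffices to find an $E$-equivariant isomorphism $\ZC/[\ZC,F]\cong\ZC^F$. These two groups have the same order. If $\ZC$ is cyclic, then its endomorphisms are power maps, so any isomorphism will do. If $\ZC$ is a four group, then the two groups are both equal to $\ZC$ or both of order at most $2$.
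\end{proof}

The next lemma takes care of triality.

\begin{lem}\label{triality}
Let $S=\POm_8^+(q)$ and $Q\in\Syl_3(S)$. Then $\cent{\Aut(S)}Q$ does not map onto $\Aut(S)/I\Phi\cong\SSS_3$.
\end{lem}

\begin{proof}
An element $t\in S$ of order $3$ has a unique lift of order $3$ in $\Omega_8^+(q)$. Let $d(t)$ be the dimension of the fixed space of this lift on the natural module $W$. The function $d$ is preserved by $I\Phi$, whose elements are induced by semilinear maps of $W$. It is also preserved by $\cent{\Aut(S)}Q$, which fixes every class of $3$-elements of $S$. So it is enough to find an automorphism of $S$ that does not preserve $d$.

Write $W=W_1\oplus W_2$, where $W_1$ has weights $\pm e_1,\pm e_2$ and $W_2$ has weights $\pm e_3,\pm e_4$. The end nodes $\alpha=e_1-e_2$, $\beta=e_3-e_4$ and $\gamma=e_3+e_4$ give commuting subgroups $L_\alpha,L_\beta,L_\gamma\cong\SL_2(q)$ of $\Omega_8^+(q)$. The group $L_\alpha$ is trivial on $W_2$, and $W_1$ is the sum of two copies of its natural module. The groups $L_\beta$ and $L_\gamma$ are trivial on $W_1$, and $W_2$ is the tensor product of their natural modules.

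Choose $b\in L_\beta$ and $c\in L_\gamma$ of order $3$, and let $t$ be the image of $bc$ in $S$. Both $b$ and $c$ have eigenvalues $\zeta,\zeta^{-1}$, where $\zeta^2+\zeta+1=0$ (so $\zeta=1$ in characteristic $3$). Hence $bc$ has the eigenvalue $1$ on $W_2$, and $d(t)\ge5$. Now let $\tau$ be the graph automorphism with $\gamma\mapsto\beta\mapsto\alpha\mapsto\gamma$. Then $t^\tau$ is the image of $ab'$, for some $a\in L_\alpha$ and $b'\in L_\beta$ of order $3$. This element acts on $W$ as a direct sum of four non-identity $2\times2$ matrices, so $d(t^\tau)\le4$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $C=\cent{\Aut(S)}Q$. We construct a series for $C$ as in Lemma \ref{series}. It starts with $1\le\zent Q\le C\cap S$, since $\zent Q$ is central in $C$ and has $p'$-index in $\cent SQ$. If $\Out(S)$ is abelian, then so is $C/(C\cap S)$, and the series is complete. We may therefore use the notation of (i)--(iii).

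By Lemma \ref{transfer}, $C$ centralizes $\oh p{\zent L}$, and by Lemma \ref{diag} it centralizes the Sylow $p$-subgroup of the abelian group $I/S$. Hence the Sylow $p$-subgroup of $(C\cap I)/(C\cap S)$ is centralized by $C$, and the series continues up to $C\cap I$.

Finally, $\bar C=C/(C\cap I)$ embeds in $E$. If $\bar C$ is abelian, we are done. Otherwise $S=\POm_8^+(q)$ and $C$ maps onto $\SSS_3$, by (iii), so $p\ne3$ by Lemma \ref{triality}. The derived subgroup of $\bar C$ has order $3$, so it is a $p'$-group, and this completes the series.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Q\in\Syl_p(S)$. Since $G\le\Aut(S)$, Theorem B shows that $\cent GQ$ has a normal $p$-complement. Now apply Theorem C with $N=S$.
\end{proof}

We close by noting that Theorem B cannot be bypassed, since Theorem A implies it. This extends the example with the alternating group of degree $4$ in the introduction of \cite{LMNT}.

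\begin{rem}
Let $C=\cent{\Aut(S)}Q$, and suppose that $C$ has no normal $p$-complement. By Lemma \ref{series}, neither has $SC/S$. Let $G/S\le SC/S$ be minimal without one. By It\^o's theorem \cite[IV.5.4]{H}, $G/S$ has a normal Sylow $p$-subgroup $R/S$, and $G/R$ is a cyclic $r$-group for some prime $r\neq p$. Write $G=R\langle x\rangle$ with $x\in C$, and let $\chi$ be a linear character of $G/R$ of order $r$. If $y\in G$ has class size prime to $p$, then $y$ centralizes $R/S$. So $yR$ does not generate $G/R$, as $G/S$ is not nilpotent, and $\chi(y)=1$. Thus $\chi$ lies in $B_0(G)$. But in $H=S\langle x\rangle$, the class size $|x^H|=|x^S|$ is prime to $p$ and $\chi(x)^*\ne1$. Hence $\chi_H$ does not lie in $B_0(H)$, contrary to Theorem A.
\end{rem}

\end{document}
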